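\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Eff}{{\cal E}\! f\! f}
\newcommand{\E}{{\cal E}}
\newcommand{\A}{{\cal A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sep}{{\rm Sep}}
\newcommand{\RT}{{\sf RT}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\ev}{\Downarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{example}[proposition]{Example}
\newenvironment{proof}{\noindent {\bf Proof}. \nopagebreak }{\nopagebreak\hfill\rule{2mm}{3mm}\medskip}

\title{Embedding Toposes in Subtoposes of the Effective Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
Hyland's effective topos $\Eff$ (\cite{Hyland}) is a world of recursive mathematics, and its smallest nondegenerate subtopos is the category of sets. Between the two lie the subtoposes $\Eff_j$ given by the other local operators $j$. One would like to know what kinds of mathematics can be true in them.

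Lee and van Oosten (\cite{LvO}) gave a concrete presentation of all local operators in $\Eff$. They also showed that an operator of Pitts (\cite{Pitts}) yields a subtopos which satisfies true arithmetic without being Boolean. Kihara (\cite{Kihara}) recast their presentation as a theory of oracle computation. Since then the order of local operators has been studied further (\cite{KN,ASM}), and local operators have been used to separate logical principles (\cite{Nakata,KKKN}). The usual procedure is to add an oracle for one principle and to check that another still fails. This gives little control over the theory as a whole: a stronger oracle supplies more realizers for hypotheses as well as for conclusions, so it can destroy what a weaker one achieved.

We show how to prescribe the whole theory, in all finite types. The theory to be copied is that of another topos $\E$. We assume that $\E$ has countable sums and is {\em concrete}, which means that its global elements behave as they do in a realizability topos (definition~\ref{concrete}). Call $\E$ {\em inductive\/} if it satisfies induction along every relation which has no descending sequence of global elements. Our main result (theorem~\ref{main}) is:
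\begin{quote}{\sl $\E$ is inductive if and only if every countable part of its category of $\neg\neg$-separated objects can be enlarged to one which embeds, fully and faithfully, in a subtopos of $\Eff$, with preservation of the natural numbers, finite limits, finite sums, images and dependent products.}\end{quote}
In that case $\E$ and the subtopos satisfy the same sentences of finite-type arithmetic.

The theorem applies to Kleene's function realizability. So {\em Brouwer's intuitionistic analysis, with continuous choice, bar induction and the fan theorem, holds in a subtopos of the effective topos}. We know of no earlier subtopos with this property. The theorem applies to the category of sets, and gives a non-Boolean subtopos in which classical truth is correct at all finite types; this extends the theorem of Lee and van Oosten on true arithmetic. It also applies to realizability over Scott's graph model, to Johnstone's topological topos and to light condensed sets.

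Both conditions on $\E$, induction and countable sums, reflect the recursion theorem. Every subtopos of $\Eff$ is inductive. Every subtopos also obeys a less expected law, which is vacuous in the presence of countable sums. We use that law to exhibit a realizability topos for which the embedding theorem fails (theorem~\ref{counter}).

The construction gives generic numerical names to the global elements of $\E$, and lets an oracle carry out the operations of $\E$ on names. The difficulty is to show that programs using the oracle define nothing outside $\E$. Some ingredients are old. Generic oracles in realizability go back to Goodman (\cite{Goodman}). An oracle which takes programs as arguments, and is defined as a least fixed point, is used by Faber and van Oosten (\cite{FvO}) to make a functional of type 2 effective; the idea is that of Kleene's scheme S8 (\cite{Kleene}). Running a program on a fresh variable in order to read off a function is familiar from normalization by evaluation (\cite{BS}). The additional device here is a forcing in which one condition can name a whole infinite run of a program. It turns the termination of programs into an instance of induction in $\E$.

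Sections 1 and 2 contain generalities, first for concrete toposes and then for subtoposes of $\Eff$. Section 3 lists the results we take from the literature. Names are introduced and analysed in section 4, and section 5 proves the embedding theorem. Section 6 contains the applications and section 7 the counterexample.

\subsection*{Notation}
We write $nm$ for partial recursive application, $\langle\,,\rangle$ for coded sequences and $\lambda x.t$ for an index. For $A,B\subseteq\N$, the notation $c:A\to B$ means that $ca$ is defined and in $B$ for all $a\in A$.

Toposes are locally small and have a natural numbers object $N$. A {\em point\/} of $X$ is an arrow $1\to X$, and $\Gamma X$ is the set of points. `Closed' and `separated' always refer to $\neg\neg$, and $\Sep(\E)$ is the full subcategory of separated objects of $\E$. {\em Finite-type arithmetic\/} is the many-sorted first-order language, with equality and the usual constants, whose sorts are built from $N$ by products and exponentials. In a topos these sorts are interpreted by the actual products and exponentials. The metatheory is ZFC.

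\section{Concrete toposes and induction}
\begin{definition}\label{concrete}\em A topos is {\em concrete\/} if it is nondegenerate, every non-initial object has a point, and every set of points of an object $X$ is of the form $\Gamma A$ for a subobject $A$ of $X$.\end{definition}
The category of sets is concrete, and so is the realizability topos $\RT(\Lambda)$ over any nontrivial partial combinatory algebra $\Lambda$.

\begin{proposition}\label{points} Let $\E$ be concrete, with countable sums.
\begin{itemize}
\item[i)] $\Gamma$ preserves epimorphisms and countable sums. In particular $\Gamma N=\N$.
\item[ii)] If $B$ is a closed subobject of $X$ and $h:T\to X$ sends every point of $T$ into $B$, then $h$ factors through $B$. Closed subobjects of $X$ correspond bijectively to subsets of $\Gamma X$, and an arrow into a separated object is determined by its action on points.
\item[iii)] $\Sep(\E)$ contains $N$ and is closed under subobjects, finite limits, countable sums and dependent products.
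\end{itemize}\end{proposition}
\begin{proof} i) The fibre of an epimorphism over a point is not initial, so it has a point. A point of a sum decomposes $1$ into subobjects which are not all initial. One of them has a point, so it is $1$.

ii) The object $h^*(\neg B)$ has no points, so it is initial and $h$ factors through $\neg\neg B=B$. Since $1$ has only two subobjects, $A$ and $\neg\neg A$ always have the same points; this gives the bijection. For the last statement take the diagonal for $B$.

iii) A countable sum maps to $N$ by the index of the summand, and equality on $N$ is decidable. Hence a countable sum of separated objects is separated. The other closure properties hold in every topos.\end{proof}

We shall often use ii), by saying that a closed condition may be {\em checked on points}.

Let $Z\stackrel{g}{\to}Y\stackrel{f}{\to}X$ be arrows in $\Sep(\E)$ and let $P=\Pi_fZ$. A point $w$ of $P$ over $x\in\Gamma X$ is a section of $g$ on the fibre $Y_x$. By ii) it is determined by its values $w(y)\in\Gamma Z$ at the points $y$ of $Y$ over $x$.

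\begin{definition}\label{inductive}\em Let $\prec$ be a subobject of $X\times X$. A {\em descending sequence\/} is a sequence of points $x_0,x_1,\ldots$ such that each $(x_{n+1},x_n)$ is a point of $\prec$. A subobject $Q$ of $X$ is {\em progressive\/} if
$$\forall x\,[\,\forall x'(x'\prec x\to x'\in Q)\to x\in Q\,]$$
holds. A topos is {\em inductive\/} if, whenever $X$ is separated and $\prec$ has no descending sequence, the only progressive subobject of $X$ is $X$.\end{definition}

\begin{proposition}\label{sheaves} Let $\cal C$ be a small full category of nonempty topological spaces which contains the one-point space. Give it a Grothendieck topology in which every covering sieve contains all maps from the one-point space. Then ${\rm Sh}({\cal C})$ is concrete. It is inductive in each of the following cases:
\begin{itemize}
\item[i)] all spaces in $\cal C$ are compact Hausdorff;
\item[ii)] $\cal C$ consists of the nonempty Polish spaces, with the topology of open covers.
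\end{itemize}\end{proposition}
\begin{proof} We have $\Gamma X=X(1)$, and the initial sheaf is the empty presheaf. Any section restricts to a point. Given a subset of $X(1)$, the sections all of whose points lie in it form a subsheaf. So the topos is concrete.

Let $Q$ be progressive and $x_0\in X(U_0)-Q(U_0)$. By Kripke--Joyal semantics there are $f_0:U_1\to U_0$ and $x_1\in X(U_1)-Q(U_1)$ with $x_1\prec x_0f_0$. Continuing, we obtain an inverse sequence of spaces $U_n$. Any element $(u_n)_n$ of its limit gives a descending sequence $(x_nu_n)_n$. In case i) the limit is nonempty by compactness.

In case ii), choose a complete metric on each $U_n$ when it appears. Since $Q$ is a sheaf, there is an open $V_n\subseteq U_n$ on which $x_n$ is still not in $Q$ and whose images in $U_0,\ldots,U_n$ have diameter less than $2^{-n}$. Choose $f_n$ with image in $V_n$. Pick one element in each $U_n$. Their images in any fixed $U_k$ form a Cauchy sequence, and the limits form an element of the inverse limit.\end{proof}

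\begin{example}\em Completeness matters in ii). Take all nonempty separable metric spaces, with open covers, and enumerate $\mathbb{Q}$ as $q_0,q_1,\ldots$. On $N\times\mathbb{Q}$, where $\mathbb{Q}$ now denotes the representable sheaf, take the closed relation whose points are $(n+1,q)\prec(n,q)$ for $q\notin\{q_0,\ldots,q_n\}$. It has no descending sequence. Let $Q(U)$ consist of the pairs $(n,f)$ such that $f:U\to\mathbb{Q}$ has no continuous section over any nonempty open set. This is a subsheaf which omits $(0,{\rm id})$. It is progressive: if $f$ has a section over $V$, shrink $V$ until $n$ is constant along the section and $V$ misses $q_0,\ldots,q_n$. At stage $V$ we then have a predecessor outside $Q$. So this concrete topos is not inductive.\end{example}

\begin{definition}\label{fragment}\em A {\em fragment\/} of $\E$ is a subcategory $\A$ of $\Sep(\E)$ which has a natural numbers object, finite limits, finite sums, images and dependent products, such that the inclusion in $\E$ preserves these and reflects isomorphisms. An {\em embedding\/} of $\A$ in a topos is a full and faithful functor which preserves the same structure.\end{definition}
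The connectives and quantifiers of first-order logic are computed from this structure, and so are exponentials. An embedding therefore preserves and reflects the truth of first-order sentences about $\A$. In particular, if a fragment of $\E$ embeds in $\cal F$, then $\E$ and $\cal F$ satisfy the same sentences of finite-type arithmetic.

\section{Assemblies and induction in subtoposes of $\Eff$}
Let $j$ be a nontrivial local operator in $\Eff$, represented by a function ${\cal P}(\N)\to{\cal P}(\N)$. Nontriviality means that $j(\emptyset)=\emptyset$. The logic of $\Eff_j$ is ordinary realizability, with $j$ applied to the conclusion of each implication and to the body of each universal quantifier (\cite{LvO}, section 6).

A {\em $j$-assembly\/} is a set $X$ with a nonempty set $\|x\|\subseteq\N$ for each $x\in X$. A function $f$ between $j$-assemblies is {\em tracked\/} if there is an $e$ with $e:\|x\|\to j\|f(x)\|$ for all $x$. Since $j(\emptyset)=\emptyset$, the standard calculations for $\Eff$ (\cite{vObook}, section 3.1) carry over to give the following description.

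The $j$-assemblies and tracked functions form, up to equivalence, the category $\Sep(\Eff_j)$. The points of an assembly are its elements. The object $N$ is $\N$ with $\|n\|=\{n\}$. Products are realized by pairs, and equalizers are subsets with the inherited realizers. A map $p:Y\to X$ is epic in $\Eff_j$ exactly when some $e$ satisfies
$$e:\|x\|\to j\Bigl(\,\bigcup_{p(y)=x}\|y\|\Bigr)\qquad\text{for all }x.$$
For $Z\stackrel{g}{\to}Y\stackrel{f}{\to}X$, an element of $\Pi_fZ$ is a pair $(x,\varphi)$, where $\varphi$ is a tracked section of $g$ on $f^{-1}(x)$. It is realized by the pairs $\langle a,e\rangle$ such that $a\in\|x\|$ and $e$ tracks $\varphi$.

\begin{proposition}\label{effind} $\Eff_j$ is inductive. So is every realizability topos $\RT(\Lambda)$.\end{proposition}
\begin{proof} Let $X$ be a $j$-assembly, and let $\prec$ and $Q$ be given by sets of realizers $R(x',x)$ and $Q(x)$. If there is no descending sequence, the relation $R(x',x)\neq\emptyset$ is well-founded. If $Q$ is progressive there is an $h$ such that $h\langle a,b\rangle\in j(Q(x))$ whenever $a\in\|x\|$ and
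$$b\langle a',r\rangle\in j(Q(x'))\qquad\text{for all $x'$, all $a'\in\|x'\|$ and all $r\in R(x',x)$}.$$
By the recursion theorem choose $d$ with $da\simeq h\langle a,\lambda\langle a',r\rangle.da'\rangle$. Well-founded induction on $x$ gives $d:\|x\|\to j(Q(x))$, so $Q=X$. For $\RT(\Lambda)$, omit $j$ and use a fixed point combinator.\end{proof}

\section{Known results about oracles and realizability}
We need only one way of producing local operators. It is the case $\theta(q)=\{A_q\}$ of the operator $L'(G_\theta)$ of \cite{LvO} (proposition 2.1 and section 4), which goes back to \cite{Pitts}.

\begin{proposition}[Pitts; Lee--van Oosten]\label{generate} Let $B\subseteq\N$ be nonempty and let $A_q\subseteq\N$ for $q\in B$. Let $j(p)$ be the least set such that
\begin{itemize}
\item[] $\langle0,a\rangle\in j(p)$ for all $a\in p$, and
\item[] $\langle1,\langle q,c\rangle\rangle\in j(p)$ whenever $q\in B$ and $c:A_q\to j(p)$.
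\end{itemize}
Then $j$ is a local operator. It is the least one for which some partial recursive function sends every $q\in B$ into $j(A_q)$.\end{proposition}
We think of $q$ as a query, of $A_q$ as its set of possible answers, and of $c$ as a continuation. If all $A_q$ are nonempty then $j(\emptyset)=\emptyset$.

Taking $B=\N$ and $A_n=\{f(n)\}$ gives Hyland's operator $j_f$, whose subtopos is realizability relative to $f$. Kleene's tree relativizes, so the fan theorem fails in each of these subtoposes. Pitts' operator gives true first-order arithmetic (\cite{LvO}, theorems 5.18 and 6.3), but its functions $N\to N$ are just the hyperarithmetical ones (\cite{vOPitts}).

Brouwer's analysis is realized in Kleene's second algebra ${\cal K}_2$; see \cite{KV} and \cite{vObook}, section 4.3.

\begin{theorem}[Kleene]\label{kleene} $\RT({\cal K}_2)$ satisfies the system of intuitionistic analysis of Kleene and Vesley, including countable choice, Brouwer's continuous choice principle for functions, decidable bar induction and the fan theorem.\end{theorem}

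In ${\cal K}_2$, and also in Scott's graph model ${\cal P}\omega$, every sequence $(a_n)_n$ of elements is {\em representable}: some element sends the numeral $\bar n$ to $a_n$ for all $n$. For such an algebra $\Lambda$ the topos $\RT(\Lambda)$ has countable sums. Indeed, take the disjoint union and tag the realizers with the index of the summand. The realizers for a sequence of arrows can then be combined into one.

Finally, we use the basic facts of forcing over a countable transitive model $M$ (\cite{Kunen}). Every condition belongs to a generic filter $G$. The forcing relation is definable in $M$, and a statement is true in $M[G]$ exactly when some condition in $G$ forces it.

\section{Names}
Throughout this section, $M$ is a countable transitive model of a sufficiently large finite part of ZFC. We fix $\E\in M$ which, in the sense of $M$, is a small concrete inductive topos with countable sums, and we put $\A=\Sep(\E)$. A point is regarded as labelled by its object, so different objects have no points in common.

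\begin{definition}\em A {\em first-order rule\/} consists of objects $X_1,\ldots,X_r,Y$ of $\A$ and a subobject $R$ of $X_1\times\cdots\times X_r\times N\times Y$ whose image $D$ in $X_1\times\cdots\times X_r$ is closed.

An {\em abstraction rule\/} consists of arrows $Z\stackrel{g}{\to}Y\stackrel{f}{\to}X$ of $\A$ and a dependent product $P=\Pi_fZ$.

A {\em meaning\/} is a rule of either kind, or a point of an object of $\A$.\end{definition}

Fix a recursive bijection $[\,,]:\N\times\N\to\N$ and call $\{[s,i]\,|\,i\in\N\}$ the $s$-th {\em column}. A {\em condition\/} is a partial function $\rho\in M$ from $\N$ to meanings whose domain meets only finitely many columns. Conditions are ordered by extension. Note that a condition may fill a whole column.

Let $G$ be generic over $M$ and let $\nu=\bigcup G$. By density, $\nu$ is total and takes every meaning as a value in infinitely many columns. Also, there is a column $s$ such that $\nu[s,n]$ is the point $n$ of $N$, for all $n$. The set of {\em names\/} of a point $x$ is
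$$\|x\|\;=\;\{t\,|\,\nu(t)=x\}.$$

A {\em first-order query\/} is a number $q=\langle k,t_1,\ldots,t_r\rangle$ such that $\nu(k)$ is a first-order rule, each $t_i$ names a point $x_i$ of $X_i$, and $\vec x\in\Gamma D$. Its {\em answers\/} are the pairs $\langle m,t\rangle$ such that $t$ names a point $y$ of $Y$ with $(\vec x,m,y)\in\Gamma R$. By \ref{points} i) it has an answer.

An {\em abstraction query\/} is a number $q=\langle k,t,e\rangle$ such that $\nu(k)$ is an abstraction rule and $t$ names a point $x$ of $X$. Its answers will be the names of the section computed by $e$, if there is one. They have to be defined together with the notion of computation.

\begin{definition}\label{eval}\em The relation $z\ev v$, between numbers and points, is the least relation such that:
\begin{itemize}
\item[a)] $\langle0,t\rangle\ev v$ if $t\in\|v\|$;
\item[b)] $\langle1,\langle q,c\rangle\rangle\ev v$ if $q$ is a first-order query and $ca\ev v$ for all its answers $a$;
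\item[c)] $\langle1,\langle q,c\rangle\rangle\ev v$ if $q=\langle k,t,e\rangle$ is an abstraction query with a witness $w$, and $cu\ev v$ for all $u\in\|w\|$.
\end{itemize}
Here a {\em witness\/} for $q$ is a point $w$ of $P$ over $x=\nu(t)$ such that $eu\ev w(y)$ for all points $y$ of $Y$ over $x$ and all $u\in\|y\|$. An expression such as $ca\ev v$ includes the assertion that $ca$ is defined. We say that $z$ {\em converges\/} if $z\ev v$ for some $v$.\end{definition}
Write $\ev_\alpha$ for the $\alpha$-th stage of this inductive definition. The stages are absolute for $M[G]$ and reach their fixed point there, so $\ev$ is absolute too.

The first lemma says that a program can learn nothing from the generic naming beyond what is needed to make it converge.

\begin{lemma}\label{decide} Suppose that $\rho$ forces that $z$ converges.
\begin{itemize}
\item[i)] If $z=\langle0,t\rangle$ then $t\in\dom(\rho)$. If $z=\langle1,\langle q,c\rangle\rangle$ then the numbers $k,t_1,\ldots,t_r$, respectively $k,t$, of the query $q$ are in $\dom(\rho)$.
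\item[ii)] There is a point $v$ such that $\rho$ forces that $v$ is the only point with $z\ev v$.
\item[iii)] If $z=\langle1,\langle q,c\rangle\rangle$ and $q$ is an abstraction query, there is a point $w$ such that $\rho$ forces that $w$ is the only witness for $q$.
\end{itemize}\end{lemma}
\begin{proof} i) If $k\notin\dom(\rho)$, extend $\rho$ by making $k$ the name of a point. If one of the other numbers is not in $\dom(\rho)$, give it a rule as its meaning. In each case the extension forces that $z$ does not converge. So $\rho$ already determines the rule and the points which occur in $q$.

For ii) and iii) we prove, by induction on $\alpha\in M$:
\begin{quote}{\sl Claim: if $\rho$ forces that $z$ converges, $\rho_1$ and $\rho_2$ extend $\rho$, $\rho_1$ forces $z\ev_\alpha v_1$ and $\rho_2$ forces $z\ev v_2$, then $v_1=v_2$.}\end{quote}
The conditions $\rho_1$ and $\rho_2$ need not be compatible.

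If $z=\langle0,t\rangle$ then $v_1=\rho(t)=v_2$.

Suppose $z=\langle1,\langle q,c\rangle\rangle$ with $q$ first-order. Choose $(m,y)$ with $(\vec x,m,y)\in\Gamma R$, and choose $u$ outside the domains of $\rho_1$ and $\rho_2$. Add $u\mapsto y$ to all three conditions and put $z'=c\langle m,u\rangle$. The new $\rho$ forces that $z'$ converges, and the new $\rho_2$ forces $z'\ev v_2$. Some extension of the new $\rho_1$ forces $z'\ev_\beta v_1$ for a particular $\beta<\alpha$. By the induction hypothesis $v_1=v_2$.

Suppose $q=\langle k,t,e\rangle$ is an abstraction query. Extending $\rho_1$, we may assume that it forces clause c) to apply with a particular witness $w_1$, all premises holding before stage $\alpha$. Let $\rho'$ be any extension of $\rho$ which forces some $w'$ to be a witness. Given a point $y$ over $x$, choose $u$ outside the domains of $\rho_1$ and $\rho'$, and add $u\mapsto y$ to $\rho$, $\rho_1$ and $\rho'$. The new $\rho$ forces that $eu$ converges, because it forces that a witness exists. The induction hypothesis, applied to $eu$ as in the previous case, gives $w_1(y)=w'(y)$. Since $y$ was arbitrary, $w'=w_1$. Hence $\rho$ forces that $w_1$ is the only witness.

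Now add $u\mapsto w_1$ to $\rho$, $\rho_1$ and $\rho_2$, for a number $u$ outside their domains. The induction hypothesis applied to $cu$ gives $v_1=v_2$. This proves the Claim.

Some extension $\rho_1$ of $\rho$ forces $z\ev_\alpha v_1$ for particular $\alpha$ and $v_1$. By the Claim, no extension of $\rho$ forces another value, which gives ii). Statement iii) was obtained in the course of the proof.\end{proof}

In particular, in every generic extension a convergent $z$ has a unique value, and at most one witness is involved in its first step. Define the {\em rank\/} of $z$ as the stage at which it converges. The numbers $ca$, $eu$ and $cu$ in the clause which applies to $z$ then have smaller rank than $z$.

\begin{definition}\label{operator}\em Let $B$ consist of the first-order queries and of the abstraction queries which have a witness. For the former let $A_q$ be the set of answers, and for the latter let $A_q=\|w\|$, where $w$ is the witness. Let $j$ be the local operator which \ref{generate} associates to these data.\end{definition}
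All $A_q$ are nonempty, so $j$ is nontrivial. Moreover
$$z\in j\|v\|\quad\text{if and only if}\quad z\ev v.\eqno(1)$$
Indeed, the set $\{z\,|\,z\ev v\}$ is closed under the two clauses defining $j\|v\|$, and the converse inclusion follows by induction on rank.

The next proposition is the heart of the proof. It runs programs inside $\E$, on variable inputs. Its statement and proof take place in $M$.

Fix a condition $\rho$ and a column $s$ disjoint from its domain. Only countably many objects occur in the meanings $\rho(t)$; let $U$ be their sum. For a sequence $\sigma=(y_0,\ldots,y_{n-1})$ of points of $U$, let $\rho\sigma$ be $\rho$ extended by $[s,i]\mapsto y_i$ for $i<n$. Call $(\sigma,z)$ a {\em state\/} if $\rho\sigma$ forces $z\ev v$ for some point $v$ of $U$, and call $v$ its {\em value}. The states are points of the separated object
$$L\;=\;\coprod_{n,z\in\N}U^n.$$
Let $S$ be the closed subobject of $L$ whose points are the states.

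\begin{proposition}\label{valuemap} There is an arrow $S\to U$ in $\E$ which sends every state to its value.\end{proposition}
\begin{proof} Let ${\rm Val}$ be the closed subobject of $S\times U$ whose points are the pairs of a state and its value. Since $U$ is separated, we can check on points that ${\rm Val}$ is single-valued. It remains to prove that
$$Q\;=\;\{\xi\in S\,|\,\exists v\,{\rm Val}(\xi,v)\}$$
is all of $S$. This is not a closed condition, and we shall prove it by induction in $\E$.
\medskip

\noindent{\em Successors}. Let $(\sigma,z)$ be a state with value $v$, where $z=\langle1,\langle q,c\rangle\rangle$ and $\sigma$ has length $n$. Put $u=[s,n]$. By \ref{decide}, the condition $\rho\sigma$ determines the rule and the points in $q$, and also the witness $w$ if $q$ is an abstraction query. The rule is a value of $\rho$, so its objects are summands of $U$. The {\em successors\/} of $(\sigma,z)$ are the following:
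\begin{itemize}
\item[] if $q$ is first-order, the pairs $(\sigma y,\,c\langle m,u\rangle)$ with $(\vec x,m,y)\in\Gamma R$;
\item[] if $q=\langle k,t,e\rangle$ is an abstraction query, the pairs $(\sigma y,\,eu)$ with $y$ a point of $Y$ over $x$, and the pair $(\sigma w,\,cu)$.
\end{itemize}
By \ref{eval} these are states, with values $v$, $w(y)$ and $v$ respectively. A state $(\sigma,\langle0,t\rangle)$ has no successors. Let $\prec$ be the closed relation on $S$ whose points are the pairs $(\xi',\xi)$ with $\xi'$ a successor of $\xi$.

There is no descending sequence $(\sigma_n,z_n)_n$. For if there were one, then $\bigcup_n\rho\sigma_n$ would be a condition, since it uses only one column more than $\rho$. In a generic extension containing that condition, the ranks of the $z_n$ would decrease strictly. Since $\E$ is inductive, it now suffices to show that $Q$ is progressive.
\medskip

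\noindent{\em $Q$ is progressive}. The object $S$ is the sum of the pieces $S'\subseteq Y_0\times\cdots\times Y_{n-1}$ obtained by fixing $z$, the length $n$, and the summands $Y_i$ of $U$ in which the entries of $\sigma$ lie. We may treat each piece separately and assume that it has a point. By \ref{decide} i), each name $t$ of a point which occurs in the first step of $z$ is either in $\dom(\rho)$ or of the form $[s,i]$ with $i<n$. Thus it denotes an arrow $\hat t$ with domain $S'$, either a constant or a projection. The rule, if there is one, is constant on $S'$. Put $u=[s,n]$.

We argue in the internal logic. Let $\xi=(\sigma,z)\in S'$, and assume that every $\xi'\prec\xi$ is in $Q$.

Suppose $z=\langle0,t\rangle$. Then ${\rm Val}(\xi,\hat t(\xi))$, as we check on points.

Suppose $z=\langle1,\langle q,c\rangle\rangle$ with $q$ first-order. Put $\vec x=(\hat t_1(\xi),\ldots,\hat t_r(\xi))$. Since $D$ is closed, we can check on points that $\vec x\in D$. So there are $m$ and $y$ with $R(\vec x,m,y)$. The object of such triples $(\xi,m,y)$ is the sum of its parts with fixed $m$. If such a part is not initial it has a point, and then $c\langle m,u\rangle$ is defined. Hence $\xi'=(\sigma y,c\langle m,u\rangle)$ defines an arrow from this object to $L$. We check on points that $\xi'\in S$, that $\xi'\prec\xi$, and that ${\rm Val}(\xi',v)$ implies ${\rm Val}(\xi,v)$. By assumption $\xi'\in Q$, so $\xi\in Q$.

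Suppose $z=\langle1,\langle q,c\rangle\rangle$ with $q=\langle k,t,e\rangle$ an abstraction query. Put $x=\hat t(\xi)$. For $y\in Y$ with $f(y)=x$ put $\xi_y=(\sigma y,eu)$; as before, $eu$ is defined unless the object of such pairs $(\xi,y)$ is initial. We check on points that $\xi_y\in S$, that $\xi_y\prec\xi$, and that ${\rm Val}(\xi_y,v)$ implies that $v\in Z$ and $g(v)=y$. By assumption each $\xi_y$ has a value, which is unique. Unique choice therefore gives $w\in P$ over $x$ such that
$$\forall y\,(f(y)=x\to{\rm Val}(\xi_y,w(y))).\eqno(2)$$
Consider the object of pairs $(\xi,w)$ with $w$ over $x$ satisfying (2). At any point of it, $w$ agrees with the witness forced by $\rho\sigma$ at all points $y$ over $x$, so it is that witness. Hence we can check on points that $\xi'=(\sigma w,cu)$ is in $S$, that $\xi'\prec\xi$, and that ${\rm Val}(\xi',v)$ implies ${\rm Val}(\xi,v)$. Again $\xi'\in Q$, so $\xi\in Q$.\end{proof}

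\begin{proposition}\label{nonew} Let $Z\stackrel{g}{\to}Y\stackrel{f}{\to}X$, $P$ be an abstraction rule and $x\in\Gamma X$. Let $\varphi$ be any function, not assumed to be in $M$, which assigns to each point $y$ of $Y$ over $x$ a point of $Z$ over $y$. Suppose that $e:\|y\|\to j\|\varphi(y)\|$ for all such $y$. Then there is a point $w$ of $P$ over $x$ with $w(y)=\varphi(y)$ for all $y$.\end{proposition}
\begin{proof} We may assume that the fibre $Y_x$ is not initial. By (1), the following is true in $M[G]$:
\begin{itemize}
\item[$(*)$] for each point $y$ over $x$ there is a point $b$ of $Z$ over $y$ such that $eu\ev b$ for all $u\in\|y\|$.
\end{itemize}
Choose $\rho\in G$ which forces $(*)$ and has the given rule among its values. Choose a column $s$ disjoint from $\dom(\rho)$ and put $u=[s,0]$. By $(*)$ and \ref{decide}, for each point $y$ over $x$ the pair $((y),eu)$ is a state, whose value is a point of $Z$ over $y$. Checking on points, we see that $y\mapsto((y),eu)$ is an arrow $Y_x\to S$, and that its composite with the arrow of \ref{valuemap} factors through $Z$ and is a section of $g$. This section is a point $w$ of $P$ over $x$.

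Fix $y$, and choose $u'\in\|y\|$ outside $\dom(\rho)$ and outside the column $s$. The condition $\rho'=\rho\cup\{u'\mapsto y\}$ is in $G$. By \ref{decide} it forces a value for $eu'$, and this value must be $\varphi(y)$. Then $\rho'\cup\{u\mapsto y\}$ forces $eu'\ev\varphi(y)$, $eu\ev w(y)$ and $(*)$. Since values are unique, $\varphi(y)=w(y)$.\end{proof}

\section{The embedding theorem}
\begin{theorem}\label{ctm} Let $M$, $\E$ and $j$ be as in section 4. Then $\Sep(\E)$ has an embedding $F$ in $\Eff_j$. Moreover $j\leq j_h$ for some function $h:\N\to\N$.\end{theorem}
\begin{proof} Let $FX$ be the $j$-assembly $\Gamma X$, each point being realized by its names. Let $F$ act on arrows as $\Gamma$ does.

Every rule is $\nu(k)$ for some $k$. So for each first-order rule there is a recursive function which sends names of a point $\vec x$ of $D$ to an element of $j(A_q)$, where $q=\langle k,t_1,\ldots,t_r\rangle$. Suitable choices of $R$ give most of the theorem.

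{\em Arrows}. For $p:X\to Y$, the rule $R=\{(x,0,p(x))\}$ shows that $Fp$ is tracked. So $F$ is a functor, and it is faithful by \ref{points} ii).

{\em Finite limits}. $F1$ has one element, so it is terminal. The rule $R=\{(x_1,x_2,0,(x_1,x_2))\}$ shows that the bijection $FX_1\times FX_2\to F(X_1\times X_2)$ is tracked. An equalizer $i:Y\to X$ in $\Sep(\E)$ is a closed subobject, so $R=\{(i(y),0,y)\}$ is a rule. It leads from a name of $i(y)$ to a name of $y$, so $FY$ is isomorphic to a subset of $FX$ with the inherited realizers.

{\em Images}. If $p:Y\to X$ is epic in $\E$ then $R=\{(p(y),0,y)\}$ is a rule, with $D=X$. It shows that $Fp$ is epic in $\Eff_j$. Since $F$ also preserves monomorphisms, it preserves images.

{\em Natural numbers}. The rule $R=\{(n,n,\ast)\}\subseteq N\times N\times1$ leads from a name of $n$ to the number $n$. Conversely, there is a column $s$ with $[s,n]\in\|n\|$ for all $n$. So $FN\cong N$, compatibly with zero and successor.

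{\em Finite sums}. $F0$ is empty. There is an arrow $X+Y\to N$ whose fibres over $0$ and $1$ are $X$ and $Y$. Its image under $F$ takes only the values $0$ and $1$. Hence $F(X+Y)$ is the sum of the two fibres $FX$ and $FY$.

{\em Dependent products}. Let $\nu(k)$ be the abstraction rule $Z\stackrel{g}{\to}Y\stackrel{f}{\to}X$, $P$. The canonical arrow
$$FP\to\Pi_{Ff}FZ$$
sends a point $w$ over $x$ to $(x,\,y\mapsto w(y))$. It is injective by \ref{points} ii) and surjective by \ref{nonew}. If $\langle t,e\rangle$ realizes the image of $w$, then by (1) the point $w$ is a witness for $q=\langle k,t,e\rangle$. Therefore
$$\langle1,\langle q,\lambda u.\langle0,u\rangle\rangle\rangle\;\in\;j\|w\|,$$
and the inverse is tracked.

{\em Fullness}. We now have $F(Y^X)\cong FY^{FX}$. Every point of $F(Y^X)$ comes from a point of $Y^X$, so every arrow $FX\to FY$ comes from an arrow $X\to Y$.

Finally, choose a total function $h$ with $h(q)\in A_q$ for all $q\in B$. Then $j\leq j_h$ by the minimality in \ref{generate}.\end{proof}

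\begin{theorem}\label{main} For a concrete topos $\E$ with countable sums, the following are equivalent:
\begin{itemize}
\item[i)] $\E$ is inductive;
\item[ii)] every countable set of arrows of $\Sep(\E)$ is contained in a countable fragment which has an embedding in a subtopos $\Eff_j$ of $\Eff$.
\end{itemize}
When they hold, $j$ can be taken below $j_h$ for some $h:\N\to\N$.\end{theorem}
\begin{proof} Assume i), and let $\Sigma$ be the given countable set. Close the objects involved under finite limits, exponentials, $\Omega$, subobjects and countable sums. This gives a small full subcategory which is again a concrete inductive topos with countable sums, with the same structure. So we may assume that $\E$ is small.

By reflection, choose $V_\lambda$ which contains $\E$, satisfies the required finite part of ZFC, and is correct about these properties of $\E$. Let $M'$ be a countable elementary submodel of $V_\lambda$ containing $\E$ and $\Sigma$. By elementarity, the objects and arrows of $\Sep(\E)$ which lie in $M'$ form a fragment containing $\Sigma$. The transitive collapse of $M'$ identifies this fragment with the category of separated objects of the collapsed topos. Now apply \ref{ctm}.

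Conversely, assume ii). Let $\prec$ be a relation without descending sequences on a separated object $X$, and let $Q$ be progressive. Choose a fragment containing these data, with an embedding $F$ in $\Eff_j$. Since $F$ is faithful, $j$ is nontrivial. The object $FX$ is separated and $FQ$ is progressive. Since $F$ is full and faithful, a descending sequence for $F(\prec)$ would come from one for $\prec$. So $FQ=FX$ by \ref{effind}, and hence $Q=X$.\end{proof}

\section{Applications}
\begin{corollary}\label{theories} Let $\E$ be a concrete inductive topos with countable sums, and let $f:\N\to\N$. There is a local operator $j$, with $j_f\leq j\leq j_h$ for some $h$, such that $\Eff_j$ and $\E$ satisfy the same sentences of finite-type arithmetic. The topos $\Eff_j$ is not Boolean.\end{corollary}
\begin{proof} Since $N$ is a sum of copies of $1$, the function $f$ is an arrow of $\E$. Apply \ref{main} to a set containing this arrow. Then $f$ is tracked in $\Eff_j$, which means that $j_f\leq j$. By fullness $\Eff_j$ has only countably many arrows $N\to N$. It has uncountably many subobjects of $N$, so not all of them are complemented.\end{proof}

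\begin{corollary}\label{brouwer} There is a subtopos of $\Eff$ whose finite-type arithmetic is that of $\RT({\cal K}_2)$. It satisfies the intuitionistic analysis of Kleene and Vesley, including continuous choice, bar induction and the fan theorem.\end{corollary}
\begin{proof} $\RT({\cal K}_2)$ is concrete, has countable sums, and is inductive by \ref{effind}. Apply \ref{theories} and \ref{kleene}.\end{proof}

\noindent{\bf Remark}. The schemes in \ref{brouwer} hold for all formulas of finite-type arithmetic, with parameters of finite type. They do not hold for arbitrary subobjects. Different functions have disjoint sets of names, so $N^N$ is a quotient of a subobject of $N$ in $\Eff_j$, and the assertion `every function has a name' violates continuity. The corollary thus also shows that Brouwer's analysis is consistent, in higher-order logic, with the subcountability of $N^N$.

\begin{corollary}\label{classical} There is a non-Boolean subtopos of $\Eff$ in which a sentence of finite-type arithmetic holds if and only if it is true in the category of sets.\end{corollary}
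Here every object of the source topos is separated, so the subtopos contains a countable model of the elementary theory of the category of sets as a full subcategory closed under exponentials.

\begin{corollary} Each of the following toposes has the same finite-type arithmetic as some subtopos of $\Eff$:
\begin{itemize}
\item[i)] $\RT(\Lambda)$, for any nontrivial $\Lambda$ in which every sequence is representable, for instance Scott's graph model;
\item[ii)] Johnstone's topological topos (\cite{Johnstone});
\item[iii)] light condensed sets, that is, sheaves on metrizable profinite spaces for finite jointly surjective families;
\item[iv)] sheaves on Polish spaces for open covers.
\end{itemize}\end{corollary}
\begin{proof} Use \ref{theories}, with \ref{effind} for i) and \ref{sheaves} for the others. The site in ii) consists of a point and a convergent sequence. In iii) and iv), omitting the empty space does not change the topos.\end{proof}

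Two consequences for the lattice of local operators deserve mention. First, by \ref{theories} there is an increasing sequence of local operators whose subtoposes are alternately Brouwerian and classical, starting above any given Turing degree. Second, fix $M$ in \ref{ctm}. Whatever $\E$ is, the functions $N\to N$ of $\Eff_j$ are exactly those of $M$. So a Brouwerian and a classical subtopos can have the same number-theoretic functions.

\section{A realizability topos which does not embed}
Countable sums were used to let one condition name an infinite run. We now show that they cannot be dropped from \ref{main}. The reason is that a realizer in $\Eff_j$ is a number, and a program may use it for purposes unrelated to the statement it realizes.

Let $T$ be the closed subobject of $N^3$ whose points are the triples $(k,n,a)$ with $kn=a$. For subobjects $A$ of $N$ and $P$ of $N\times N$, let $H(A,P)$ be the sentence
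$$\forall k\,\forall n\,\bigl[\,\bigl(A(n)\to\exists a\,(T(k,n,a)\to P(k,n+1))\bigr)\to P(k,n)\,\bigr].$$

\begin{proposition}\label{law} Let $j$ be a nontrivial local operator. Suppose that, in $\Eff_j$, the subobject $A$ contains every numeral but $A\neq N$. Then $H(A,P)$ implies $\forall k\,P(k,0)$.\end{proposition}
\begin{proof} Represent $A$ by nonempty sets $A_n$, $P$ by sets $P_{k,n}$, and $T$ by the sets $\{0\}$ and $\emptyset$. Let $\eta:p\to j(p)$ for all $p$. Put
$$W_{k,n}\;=\;\{\langle a,b\rangle\,|\,\text{if }kn=a\text{ then }b0\in j(P_{k,n+1})\}.$$
If $H(A,P)$ holds, there is an $h$ such that $h\langle k,n,f\rangle\in j(P_{k,n})$ whenever $f:A_n\to j(W_{k,n})$. By the recursion theorem choose $d$ with
$$d\langle k,n\rangle\;\simeq\;h\bigl\langle k,\,n,\,\lambda r.\eta\langle r,\lambda y.d\langle k,n+1\rangle\rangle\bigr\rangle.$$
So the realizer $r$ of $A(n)$ is itself offered as the number $a$.

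Fix $k$. Since $A\neq N$, there is an $n_0$ such that $kn_0$ is undefined or outside $A_{n_0}$. For $n=n_0$, every pair $\langle r,b\rangle$ with $r\in A_n$ is vacuously in $W_{k,n}$. Hence $d\langle k,n_0\rangle\in j(P_{k,n_0})$. Also, $d\langle k,n+1\rangle\in j(P_{k,n+1})$ implies $d\langle k,n\rangle\in j(P_{k,n})$. By downward induction $d\langle k,0\rangle\in j(P_{k,0})$.\end{proof}

In a topos with countable sums, a subobject of $N$ which contains every numeral is $N$, so this law is vacuous there.

\begin{theorem}\label{counter} There is a realizability topos, necessarily concrete and inductive, in which statement ii) of \ref{main} fails.\end{theorem}
\begin{proof} Let $\Lambda$ be the algebra of closed terms of combinatory logic with extra constants ${\sf h},{\sf c}_0,{\sf c}_1,\ldots$, modulo weak equality. Equality of terms is recursively enumerable. By the Church--Rosser theorem, ${\sf h}f={\sf h}f'$ implies $f=f'$. Write $\langle\,,\rangle$ for pairing in $\Lambda$ and ${\sf I}$ for the identity combinator.

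In $\RT(\Lambda)$, let $A(n)$ be realized by ${\sf c}_n$ only. Then $A$ contains every numeral. A term contains only finitely many constants and reduction creates no new ones, so no term sends $\bar n$ to ${\sf c}_n$ for all $n$. Hence $A\neq N$.

Let the true instances of $T$ be realized by ${\sf I}$. Define the sets $P_{k,n}\subseteq\Lambda$ by a simultaneous induction with one clause:
\begin{quote}${\sf h}f\in P_{k,n}$ whenever $f{\sf c}_n=\langle\bar a,b\rangle$, where either $kn=a$ fails or $b{\sf I}\in P_{k,n+1}$.\end{quote}
Then $H(A,P)$ is realized by applying ${\sf h}$.

Suppose that $d$ realizes $\forall k\,P(k,0)$. Given $k$, put $u_0=d\bar k$. Given $u_n$, search for $f$, $a$ and $b$ with $u_n={\sf h}f$ and $f{\sf c}_n=\langle\bar a,b\rangle$. These are unique in $\Lambda$ if they exist. Put $a_n=a$ and $u_{n+1}=b{\sf I}$. The number $a_n$ is a partial recursive function of $k$ and $n$, so by the recursion theorem there is a $k$ with $kn\simeq a_n$ for all $n$.

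For this $k$ we have $u_0\in P_{k,0}$. If $u_n\in P_{k,n}$ then the search succeeds, so $kn=a_n$. It follows that $u_{n+1}\in P_{k,n+1}$, at an earlier stage of the inductive definition. This gives an infinite descending sequence of ordinals. So $\forall k\,P(k,0)$ fails in $\RT(\Lambda)$.

An embedding of a fragment containing $A$, $T$ and $P$ would carry $T$ to the closed subobject with the same points. It would preserve $H(A,P)$, the hypotheses on $A$, and the failure of $\forall k\,P(k,0)$. This contradicts \ref{law}.\end{proof}

\noindent{\bf Open Problems}. 1. Which inductive toposes without countable sums satisfy ii) of \ref{main}? An answer has to take account of \ref{law}.\\
2. Can the embedding be extended to objects which are not separated?\\
3. Can the operator in \ref{brouwer} be induced by a single-valued partial function, so that the subtopos is itself a realizability topos?

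\end{document}
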